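\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\E{{\mathbf E}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\tr{\mathrm{tr}}
\def\W{{\mathcal W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Spectral gaps]
{Spectral gaps and growth of crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every generating set of a finite subgroup of
$\GL_n(\Z)$ has Kazhdan constant at least $(2n)^{-C}$ in the natural
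representation, with $C$ an absolute constant. We deduce forms of
Bieberbach's theorem and of the Euclidean Margulis lemma whose
constants are polynomial in the dimension. We also show that a ball
of radius $L$ in a virtually abelian group of rank $n$ has at least
$(L/(2n)^C)^n$ elements. Each of these bounds is best possible apart
from the value of the exponent.
\end{abstract}

\maketitle

\section{Introduction}
Suppose $\Gamma$ is a crystallographic group acting on $\R^n$, with
lattice of translations $\Lambda$ and point group $G=\Gamma/\Lambda$.
Let $S$ be a finite generating set of $\Gamma$, and let $B(L)$ be the
set of elements of word length at most $L$. By the theorems of
Bieberbach (see \cite{Buser}) and Minkowski \cite{Minkowski}, $G$ is
a finite subgroup of $\GL_n(\Z)$ whose order is bounded in terms of
$n$. Four statements follow, with constants that depend on $n$ but
not on $\Gamma$ or $S$. A vector which is almost fixed by the linear
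parts of the generators is close to a vector fixed by $G$. One has
$|B(L)|\ge\varepsilon_nL^n$. Some non-trivial translation has bounded
word length. Finally, if every element of infinite order moves a
point $x$ by at least $1$, then the elements that move $x$ very
little generate a finite group; this is the Euclidean form of the
Margulis lemma. Our subject is the dependence of these constants
on $n$.

The direct arguments lose a factor $|G|$, which can be $2^nn!$. For
example, the explicit lower bound of Lyons, Mann, Tessera, and
Tointon \cite{LMTT} for the growth of virtually nilpotent groups
gives $\varepsilon_n=\exp(-O(n^2\log n))$ in our setting. One may use
the diameter of $G$ in place of its order, and much is known about
diameters. See \cite{EMST} for arbitrary finite groups and
\cite{HMPQ} for classical groups; for alternating groups, Buci\'c,
He, and Ku\v{c}er\'ak recently obtained a bound polynomial in the
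degree (quoted as Theorem A.17 of \cite{Sep}). However, diameters of
finite subgroups of $\GL_n(\Z)$ are not polynomially bounded, since
there are cyclic subgroups of order $\exp((1+o(1))\sqrt{n\log n})$.
Exact Kazhdan constants are known for special generating sets, such
as the Coxeter generators of a finite reflection group (\cite{BH},
\cite{Kassabov}). As far as we know, for arbitrary groups and
generating sets no polynomial bound has been proved in any of the
four statements.

We prove such bounds for all four. There is an absolute constant $C$
with the following properties. If $G\subset\GL_n(\Z)$ is finite and
$v$ is a unit vector, for an invariant norm, orthogonal to the fixed
vectors, then every generating set of $G$ contains an element that
moves $v$ by at least $(2n)^{-C}$ (Theorem \ref{gap}). Next,
$$|B(L)|\ge\bigl(L/(2n)^C\bigr)^n$$
for all $L$ (Theorem \ref{growth}), so the best possible
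$\varepsilon_n$ has $\log(1/\varepsilon_n)$ of exact order $n\log n$.
Further, $\Gamma$ contains a non-trivial translation of word length
at most $(2n)^C$ (Theorem \ref{short}), and the Margulis lemma holds
with constant $(2n)^{-C}$ for all discrete groups of Euclidean
motions (Theorem \ref{margulis}).

The reason for the first of these bounds is that when a finite group
acts primitively on $\C^d$, the algebra of $d\times d$ matrices is
spanned by an invariant set of polynomial size (Theorem
\ref{structure}). A vector that is almost fixed therefore gives an
almost constant function on a small graph, even if the orbits of the
group on $\C^d$ are all large. The proof of Theorem \ref{structure}
uses the classification of finite simple groups, together with
results on characters due to Larsen and Shalev \cite{LarsenShalev}
and to Guralnick, Larsen, and Tiep (\cite{GLT1}, \cite{GLT2}).

Notation is fixed in \S\ref{notation}, and \S\ref{linalg} collects
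elementary inequalities. The finite group theory is in
\S\ref{groups}. The main results are proved in
\S\S\ref{kazhdan}--\ref{translations}, and each of these sections
has an example showing that a power of $n$ must be lost.

\section{Notation and definitions}
\label{notation}

If $G$ is a finite group, a $G$-module means a non-zero
finite-dimensional complex representation of $G$, not necessarily
faithful, with an invariant Hermitian norm. If $W$ is a $G$-module,
then $G$ acts on $\End(W)$ by conjugation, preserving the
Hilbert--Schmidt norm. The module $\End(W)$ is also defined when $W$
is only a projective representation. The letters $C_1,\ldots,C_4$
denote positive absolute constants. Word length with respect to a set
$S$ is always measured in $S\cup S^{-1}$.

\begin{defn}
Suppose $V$ is a $G$-module. For $S\subseteq G$ and $v\in V$, let
$$\delta_S(v)=\max_{s\in S\cup\{1\}}|sv-v|.$$
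Let $c(G,V)$ be the least real number $c\ge1$ such that
$\delta_G(v)\le c\,\delta_S(v)$ for every $v\in V$ and every
generating set $S$ of $G$.
\end{defn}

Any two invariant Hermitian norms on $V$ differ by an automorphism
commuting with $G$, so $c(G,V)$ does not depend on the norm. If $v$
is orthogonal to the space $V^G$ of fixed vectors, then the average
of the vectors $gv$ is $0$, and so
\begin{equation}
\label{kazh}
|v|\le\delta_G(v)\le c(G,V)\,\delta_S(v).
\end{equation}
Thus $1/c(G,V)$ is a lower bound for the Kazhdan constant in $V$ of
every generating set. Note also that a word of length $j$ moves $v$
by at most $j\delta_S(v)$.

\begin{defn}
Let $\sigma(G,V)$ be the least cardinality of a $G$-invariant subset
of $V$ that spans $V$.
\end{defn}

\begin{defn}
A linear or projective representation $W$ of a finite group $G$ is
{\em primitive} if $W$ is not a direct sum of two or more non-zero
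subspaces that are permuted by $G$. In particular, $W$ is then
irreducible.
\end{defn}

By a {\em crystallographic group} of dimension $n\ge1$ we mean a
group $\Gamma$ of affine transformations of an $n$-dimensional real
vector space $V$, whose translations form a lattice $\Lambda$ of rank
$n$ and of finite index in $\Gamma$. Write $\bar\gamma$ for the
linear part of $\gamma\in\Gamma$. The linear parts form the
{\em point group}, a finite subgroup of
$\GL(\Lambda)\cong\GL_n(\Z)$.

\section{Some linear algebra}
\label{linalg}

\begin{lem}
\label{rules}
Suppose $V$ and $W$ are $G$-modules and $H$ is a subgroup of $G$.
\begin{enumerate}
\item[(i)] If $V$ embeds in a permutation module of degree $N$, then
$\sigma(G,V)\le N$. Conversely, $V$ embeds in a permutation module of
degree $\sigma(G,V)$.
\item[(ii)] $\sigma(G,V\oplus W)\le\sigma(G,V)+\sigma(G,W)$ and
$\sigma(G,V\otimes W)\le\sigma(G,V)\sigma(G,W)$.
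\item[(iii)] $\sigma(G,V)\le[G:H]\,\sigma(H,V)$. In particular,
$\sigma(G,V)\le|G|\dim V$.
\end{enumerate}
\end{lem}

\begin{proof}
By complete reducibility, $V$ embeds in a permutation module if and
only if it is a quotient of that module. This gives (i). For (ii),
take unions and tensor products of spanning sets. For (iii), take the
union of the translates of an $H$-invariant spanning set.
\end{proof}

\begin{lem}
\label{path}
For every $G$-module $V$ we have $c(G,V)\le\sigma(G,V)^{3/2}$.
\end{lem}

\begin{proof}
By Lemma \ref{rules}i it suffices to show that
$c(G,\ell^2(\Omega))\le N^{3/2}$ for a $G$-set $\Omega$ with $N$
elements. Suppose $S$ generates $G$ and $f\in\ell^2(\Omega)$. Then
$|f(sx)-f(x)|\le\delta_S(f)$ for $s\in S$ and $x\in\Omega$. Two
points in the same orbit are joined by a word of length less than
$N$. Hence $|f(gx)-f(x)|\le N\delta_S(f)$ for all $g$ and $x$. Now
square and sum over $x$.
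\end{proof}

\begin{lem}
\label{induce}
Suppose $V=V_1\oplus\cdots\oplus V_m$ is a $G$-module, with all
$V_i\ne0$.
\begin{enumerate}
\item[(i)] If every $V_i$ is a submodule, then
$c(G,V)\le\sqrt m\,\max_ic(G,V_i)$.
\item[(ii)] If $G$ permutes the $V_i$ transitively and $H$ is the
stabilizer of $V_1$, then $c(G,V)\le4m^{3/2}c(H,V_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we may choose the invariant norm so that the $V_i$ are
orthogonal. Suppose $S$ generates $G$, write $v=\sum v_i$ with
$v_i\in V_i$, and let $\delta=\delta_S(v)$. In case (i) we have
$\delta_S(v_i)\le\delta$ for all $i$, and the assertion follows.

In case (ii), choose words $t_i$ of length less than $m$ with
$t_iV_1=V_i$ and $t_1=1$. Taking the $i$-th component of $t_iv-v$
gives $|t_iv_1-v_i|\le m\delta$. By Schreier's lemma, $H$ is
generated by elements of the form $t_j^{-1}st_i$ with $s\in S$. These
move $v$, and therefore $v_1$, by at most $2m\delta$. Thus
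$\delta_H(v_1)\le2m\,c(H,V_1)\delta$.

Suppose $g\in G$ and $gV_i=V_j$. Then $h=t_j^{-1}gt_i\in H$, and
$$|gv_i-v_j|\le|v_i-t_iv_1|+|hv_1-v_1|+|t_jv_1-v_j|
\le4m\,c(H,V_1)\delta.$$
This bounds each of the $m$ components of $gv-v$.
\end{proof}

\begin{lem}
\label{end}
Suppose $W$ is an irreducible $G$-module of dimension $d$.
\begin{enumerate}
\item[(i)] If $d\ge2$, then $c(G,W)\le4c(G,\End(W))$.
\item[(ii)] If $d=1$ and $G$ acts by a character of order $e$, then
$c(G,W)\le e$.
\end{enumerate}
\end{lem}

\begin{proof}
For a unit vector $v$, let $P_v$ be the orthogonal projection onto
$\C v$. For unit vectors $v$ and $w$ we have
$$|P_v-P_w|^2=2(1-|\langle v,w\rangle|^2)\le2|v-w|^2.$$
Therefore $\delta_G(P_v)\le\sqrt2\,c(G,\End(W))\delta_S(v)$ if $S$
generates $G$. By Schur's lemma, the average of the conjugates of
$P_v$ is the scalar $1/d$. If $d\ge2$, it follows that
$$\delta_G(P_v)\ge|P_v-1/d|=\sqrt{1-1/d}\ge1/\sqrt2.$$
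Since $\delta_G(v)\le2$, we obtain (i). In (ii) we may suppose
$e\ge2$. Then some element of $S$ acts by a non-trivial $e$-th root
of unity, so $\delta_S(v)\ge2\sin(\pi/e)\ge4/e$.
\end{proof}

The first part of the next lemma is a weak form of Minkowski's bound.
The short proof by characters goes back to Blichfeldt and Schur.

\begin{lem}
\label{mink}
Suppose $G$ is a finite subgroup of $\GL_n(\Q)$.
\begin{enumerate}
\item[(i)] The order of $G$ divides $(2n)!$.
\item[(ii)] Every eigenvalue of an element of $G$ has order at most
$2n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The trace $\chi(g)$ is an integer between $-n$ and $n$, and equals
$n$ only for $g=1$. The virtual character
$\prod_{t=-n}^{n-1}(\chi-t)$ therefore takes the value $(2n)!$ at $1$
and vanishes elsewhere. Its average over $G$ is an integer, which
gives (i). If an eigenvalue has order $e$, then
$\sqrt{e/2}\le\varphi(e)\le n$.
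\end{proof}

\section{Finite group lemmas}
\label{groups}

We begin with the alternating groups. If $\lambda$ is a partition of
$m$, let $\chi_\lambda$ be the corresponding irreducible character of
$\Sym(m)$. Let $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$ be the
Frobenius coordinates of $\lambda$, where $i$ runs over the diagonal
boxes, and let
$$D(\lambda)=\frac{(m-1)!}{\prod_ia_i!\,b_i!}.$$

\begin{thm}[Theorem 2.2 of \cite{LarsenShalev}]
\label{virtual}
As $m\to\infty$, the ratio $\log D(\lambda)/\log\chi_\lambda(1)$
tends to $1$, uniformly over the partitions $\lambda$ of $m$ with
$\chi_\lambda(1)>1$.
\end{thm}

\begin{lem}
\label{alt}
If $m$ is sufficiently large and $X$ is an irreducible
$\Alt(m)$-module, then $\sigma(\Alt(m),X)\le32(\dim X)^3$.
\end{lem}

\begin{proof}
We may assume that $X$ is non-trivial. Then $X$ occurs in the
restriction of some $\chi_\lambda$ with
$m-1\le\chi_\lambda(1)\le2\dim X$. The diagram of $\lambda$ can be
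built by adding a horizontal strip of $a_1+1$ boxes, then a vertical
strip of $b_1$ boxes, then a horizontal strip of $a_2+1$ boxes, and
so on. By Pieri's rules, $\chi_\lambda$ occurs in
$\Ind_Y^{\Sym(m)}\eta$, where
$$Y=\prod_i\Sym(a_i+1)\times\prod_i\Sym(b_i)$$
and $\eta$ is the product of the sign characters of the factors
$\Sym(b_i)$. So $\chi_\lambda$ occurs in the permutation character on
the cosets of $\ker\eta$. The degree of this character is at most
$2mD(\lambda)$. For large $m$, Theorem \ref{virtual} gives
$2mD(\lambda)\le4\chi_\lambda(1)^3$. Now apply Lemma \ref{rules}i.
\end{proof}

In the next two results $m\ge16$, and $H$ is one of the groups
$\SL_m(q)$, $\SU_m(q)$, $\Sp_m(q)$, $\Omega^\pm_m(q)$ with $m$ even,
or $\Omega_m(q)$ with $mq$ odd. We call the last two the orthogonal
cases.

\begin{thm}[Guralnick--Larsen--Tiep]
\label{level}
There is a set $\W$ of characters of $H$, not necessarily
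irreducible, with the following properties.
\begin{enumerate}
\item[(i)] If $\theta\in\W$, then $\theta\bar\theta$ is a permutation
character of degree at most $q^{2m}$. In the orthogonal cases,
$\theta$ is itself a permutation character of degree $q^m$.
\item[(ii)] If $k$ is an integer, $1\le k\le m/8$, and $\chi$ is an
irreducible character with $\chi(1)<q^{mk/4}$, then $\chi$ occurs in
a product of at most $3(k-1)$ members of $\W$. (Repetitions are
allowed, and the empty product is $1$.)
\end{enumerate}
\end{thm}

\begin{proof}
We explain how to read this off from \cite{GLT1} and \cite{GLT2}. Let
$f(g)$ be the dimension of the fixed space of $g$ in the natural
module.

For $\SL_m(q)$ and $\SU_m(q)$, let $\W$ consist of the reducible Weil
character $\theta$, for which $|\theta(g)|=q^{f(g)}$. Then
$\theta\bar\theta$ is the permutation character on pairs of vectors
in the linear case, and on vectors in the unitary case. Let $j$ be
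least such that $\chi$ occurs in $\theta^j$. Theorem 1.2 of
\cite{GLT1} gives $\chi(1)\ge q^{j(m-j)}/(2q+2)$, and gives
$\chi(1)>\frac23q^{m^2/4-3}$ if $j\ge m/2$. Under the hypothesis of
(ii) we therefore have $j<m/2$ and $jm/2-3<mk/4$. Thus $j\le k-1$.

For $\Sp_m(q)$ with $q$ odd, let $\W$ consist of the two reducible
Weil characters, which satisfy $|\theta(g)|^2=q^{f(g)}$ (Proposition
3.1 of \cite{GLT2}). In the remaining cases let $\W$ consist of the
characters $q^{f(g)}$ and $(-1)^m(-q)^{f(g)}$. These coincide in the
orthogonal cases (Lemma 3.3 of \cite{GLT2}). So (i) holds. Theorems
3.5, 3.6, and 3.7 of \cite{GLT2} give the conclusion of (ii) whenever
$\chi(1)$ is less than
$$q^{mk/2-k(k+1)/2}\Bigl(\frac{q-1}2\Bigr)^k,\quad
q^{mk-k(2k+1)}\Bigl(\frac{(q-1)^2}2\Bigr)^k,\quad
q^{mk-2k(k+1)}(q-1)^k,$$
for symplectic groups with $q$ odd, symplectic groups with $q$ even,
and orthogonal groups, respectively. Since $k+1\le m/4$, each of
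these numbers is at least $q^{mk/4}$.
\end{proof}

\begin{lem}
\label{classical}
Suppose $X$ is a non-trivial irreducible $H$-module of dimension $x$.
Then $q^m\le x^4$ and $\sigma(H,\End(X))\le x^{66}$. In the
orthogonal cases, also $\sigma(H,X)\le x^{66}$.
\end{lem}

\begin{proof}
Let $k$ be the least positive integer with $x<q^{mk/4}$. By Theorem
\ref{level}ii we have $k\ge2$. Hence $q^m\le x^4$ and
$q^{mk}\le q^{2m(k-1)}\le x^8$.

If $k>m/8$, then $|H|<q^{m^2}<q^{8mk}\le x^{64}$, and we apply Lemma
\ref{rules}iii. Otherwise $X$ occurs in a product
$\theta_1\cdots\theta_j$ with $\theta_i\in\W$ and $j\le3k$. Then
$\End(X)$ embeds in the module with character
$\prod_i\theta_i\bar\theta_i$. This is a permutation module of degree
at most $q^{6mk}\le x^{48}$. In the orthogonal cases
$\theta_1\cdots\theta_j$ is already a permutation character, of
degree at most $x^{24}$.
\end{proof}

\begin{prop}
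\label{simple}
There is an absolute constant $C_1\ge4$ with the following property.
If $T$ is a non-abelian finite simple group and $U$ is an irreducible
projective representation of $T$ of dimension $u\ge2$, then
$$|\Out(T)|\,\sigma(T,\End(U))\le u^{C_1}.$$
\end{prop}

\begin{proof}
By Lemma \ref{rules}iii, the left side is at most $|\Aut(T)|u^2$.
Since $u\ge2$, we may ignore finitely many groups $T$. By the
classification, we may assume that $T$ is alternating of large degree
or is of Lie type.

If $T$ is alternating, then $|\Out(T)|=2$. The module $\End(U)$ is a
sum of at most $u^2$ irreducible modules, each of dimension at most
$u^2$. So $\sigma(T,\End(U))\le32u^8$ by Lemmas \ref{alt} and
\ref{rules}ii.

Suppose $T$ is the simple quotient of one of the groups $H$ above.
Outside the orthogonal cases, $H$ is the universal central extension
of $T$. Then $U$ is an $H$-module, and Lemma \ref{classical} applies
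to it. In the orthogonal cases we apply Lemma \ref{classical} to the
non-trivial irreducible summands of $\End(U)$, of which there is at
least one. In all cases
$$\sigma(T,\End(U))\le u^{134}\quad\text{ and }\quad q^m\le u^8.$$
Counting diagonal, field, and graph automorphisms gives
$|\Out(T)|\le2m\log_2q\le q^m$.

The other groups of Lie type have bounded rank. If $q$ is the order
of the field of definition, then $|\Aut(T)|$ is at most a fixed power
of $q$, while $u\ge(q-1)/2$ with finitely many exceptions, by
\cite{LandazuriSeitz}.
\end{proof}

We pass from simple groups to primitive groups by the usual
reductions of Clifford theory.

\begin{thm}
\label{structure}
Suppose $G$ is a finite group and $W$ is a primitive linear or
projective representation of $G$ of dimension $d$. Then
$\sigma(G,\End(W))\le d^{C_1}$.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Suppose
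$d\ge2$, and replace $G$ by its image in $\PGL(W)$. If $K$ is a
subgroup of $G$, let $\tilde K$ be its inverse image in $\SL(W)$,
which is finite. Let $N$ be a minimal non-trivial normal subgroup
of $G$.

The isotypic components of $W$ under $\tilde N$ are permuted by $G$,
so there is only one. Thus $W=U\otimes M$, where $\tilde N$ acts
irreducibly on $U$ and trivially on $M$, and $\dim U\ge2$. The group
$G$ normalizes the span $\End(U)\otimes1$ of $\tilde N$, and also its
commutant $1\otimes\End(M)$. By the Skolem--Noether theorem, $W$ is
the tensor product of projective representations of $G$ on $U$ and on
$M$. These are primitive, since a decomposition of either factor
gives one of $W$. If $\dim M\ge2$, then the theorem follows from the
induction hypothesis and Lemma \ref{rules}ii. We may therefore assume
that $\tilde N$ is irreducible on $W$. It then spans $\End(W)$.

Suppose first that $N$ is an elementary abelian $p$-group. A lift to
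$\GL(W)$ of an element of $N$ is an eigenvector for the conjugation
action of $N$. By Schur's lemma, distinct elements of $N$ give
distinct characters in this way. Hence $|N|\le d^2$. The lifts $A$ of
elements of $N$ that satisfy $A^p=1$ form a $G$-invariant spanning
set of $\End(W)$, of cardinality $p|N|\le d^4$.

Otherwise $N=T_1\times\cdots\times T_k$, where the $T_i$ are
non-abelian simple groups permuted transitively by $G$. If $g\in G$
centralizes $T_i$, then commutators of lifts define a homomorphism
$T_i\to\C^\times$, which must be trivial. So $g$ acts trivially on
the span $A_i$ of $\tilde T_i$. In particular the groups $\tilde T_i$
commute with one another. Therefore
$$W=U_1\otimes\cdots\otimes U_k,\qquad A_i=\End(U_i),$$
where $U_i$ is an irreducible projective representation of $T_i$. The
$U_i$ have a common dimension $u\ge2$, and $d=u^k$.

Let $G_1$ be the normalizer of $T_1$ in $G$. We have just seen that
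$G_1$ acts on $A_1$ through its image in $\Aut(T_1)$. By Lemma
\ref{rules}iii and Proposition \ref{simple}, $A_1$ has a
$G_1$-invariant spanning set $\Omega_1$ with $|\Omega_1|\le u^{C_1}$.
If $gT_1g^{-1}=T_i$, let $\Omega_i=g\Omega_1g^{-1}$; this does not
depend on the choice of $g$. The products $a_1\cdots a_k$ with
$a_i\in\Omega_i$ span $\End(W)$. They are permuted by $G$, because
the algebras $A_i$ commute with one another. Their number is at most
$u^{kC_1}=d^{C_1}$.
\end{proof}

\section{Kazhdan constants of finite linear groups}
\label{kazhdan}

For complex representations, roots of unity of large order are the
only obstruction to a polynomial bound.

\begin{thm}
\label{irred}
Suppose $G$ is a finite group and $V$ is an irreducible $G$-module of
dimension $d$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $c(G,V)\le16d^{3C_1/2}$;
\item[(ii)] $V$ is induced from a linear character of a subgroup of
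index $d$, and $c(G,V)\le4d^{3/2}e$, where $e$ is the order of that
character.
\end{enumerate}
\end{thm}

\begin{proof}
Write $V=V_1\oplus\cdots\oplus V_m$, with non-zero subspaces permuted
by $G$ and with $m$ as large as possible. The permutation action is
transitive, and $V_1$ is primitive for its stabilizer $H$. If
$\dim V_1=1$, then (ii) follows from Lemmas \ref{induce}ii and
\ref{end}ii. Otherwise, Lemmas \ref{induce}ii, \ref{end}i, and
\ref{path} and Theorem \ref{structure} give
$$c(G,V)\le16m^{3/2}\sigma(H,\End(V_1))^{3/2}
\le16m^{3/2}(\dim V_1)^{3C_1/2}.$$
Since $d=m\dim V_1$, we have (i).
\end{proof}

\begin{thm}
\label{gap}
There is an absolute constant $C_2$ such that if a finite group $G$
acts linearly on $\Q^n$, then
$$c(G,\C^n)\le(2n)^{C_2}.$$
In particular, for every invariant Hermitian norm, every generating
set $S$ of $G$, and every vector $v$ orthogonal to the fixed vectors,
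$$\delta_S(v)\ge(2n)^{-C_2}|v|.$$
\end{thm}

\begin{proof}
Apply Theorem \ref{irred} to each irreducible summand of $\C^n$. In
case (ii), a primitive $e$-th root of unity is an eigenvalue of an
element of $G$ on $\C^n$, so $e\le2n^2$ by Lemma \ref{mink}ii. By
Lemma \ref{induce}i,
$$c(G,\C^n)\le\sqrt n\,\max\{16n^{3C_1/2},\,8n^{7/2}\}.$$
The last assertion follows from (\ref{kazh}).
\end{proof}

Theorem \ref{irred} also shows that a small eigenvalue of a Cayley
graph either has large multiplicity or comes from a large cyclic
section. Lee and Makarychev \cite{LM} drew a conclusion of this type
from Jordan's theorem, which gives a much larger bound for the index.

\begin{cor}
Suppose $S=S^{-1}$ generates a finite group $G$, and $\lambda>0$ is
an eigenvalue of $\sum_{s\in S}(1-s)$ on $\ell^2(G)$ with
multiplicity $d$. Then either $\lambda\ge d^{-3C_1}/512$, or $G$ has
a subgroup of index at most $d$ with a cyclic quotient of order at
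least $(32d^3\lambda)^{-1/2}$.
\end{cor}

\begin{proof}
There is a unit eigenvector $v$ for $\lambda$ in some non-trivial
irreducible module $V$. Since $V$ occurs $\dim V$ times in
$\ell^2(G)$, we have $\dim V\le d$. By (\ref{kazh}),
$2\lambda=\sum_s|sv-v|^2\ge c(G,V)^{-2}$. Now apply Theorem
\ref{irred}.
\end{proof}

The exponent in Theorem \ref{gap} cannot be less than $3/2$.

\begin{ex}[see \cite{BH}]
Let $G=\Sym(n)$ act on $\Q^n$, let $S$ be the set of adjacent
transpositions, and let $v=(1,2,\ldots,n)$. Then
$\delta_S(v)=\sqrt2$, while reversing the coordinates moves $v$ by
$\sqrt{(n^3-n)/3}$. Thus $c(G,\C^n)\ge\sqrt{(n^3-n)/6}$.
\end{ex}

\section{Growth of crystallographic groups}
\label{growthsect}

In this section we apply Theorem \ref{gap} to the action of the point
group on $n\times n$ matrices.

\begin{lem}
\label{few}
Suppose $\Gamma$ is a crystallographic group of dimension $n$. Then
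every generating set $S$ of $\Gamma$ has a subset of at most $5n^2$
elements that generates a subgroup of finite index.
\end{lem}

\begin{proof}
Let $G$ be the point group. By Lemma \ref{mink}i, there are at most
$\log_2|G|\le4n^2$ elements of $S$ whose linear parts generate $G$.
It now suffices to show that if a subgroup $\Gamma_1$ maps onto $G$
and $\Gamma_1\cap\Lambda$ has rank less than $n$, then this rank can
be increased by adjoining one element of $S$.

The span $V_1$ of $\Gamma_1\cap\Lambda$ is $G$-invariant, so $\Gamma$
acts affinely on $V/V_1\ne0$. The image $F$ of $\Gamma_1$ in the
affine group of $V/V_1$ is finite. If adjoining $s$ does not increase
the rank, then the image of $\langle\Gamma_1,s\rangle$ is also
finite, and has the same linear parts as $F$. An element of a finite
affine group is determined by its linear part, so this image is $F$.
This cannot hold for all $s\in S$, because the image of $\Lambda$ is
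infinite.
\end{proof}

\begin{lem}
\label{mix}
Suppose $X$ is a module for a finite group $G$, and $s$ is a random
element of $G$. Suppose $s$ and $s^{-1}$ have the same distribution,
$s=1$ with probability at least $1/2$, and every element of some
generating set $S$ has probability at least $1/(2k)$. Let $M=\E[s]$,
acting on $X$, and let $\Pi$ be the orthogonal projection onto $X^G$.
Then for every positive integer $T$,
$$\Bigl\|\sum_{t=0}^{T-1}M^t-T\,\Pi\Bigr\|\le4k\,c(G,X)^2$$
in the operator norm.
\end{lem}

\begin{proof}
The operator $M$ is self-adjoint and positive semidefinite, and is
the identity on $X^G$. Let $K=4k\,c(G,X)^2$. If $v$ is orthogonal to
$X^G$, then by (\ref{kazh}),
$$\langle(1-M)v,v\rangle=\tfrac12\E|sv-v|^2
\ge\delta_S(v)^2/(4k)\ge|v|^2/K.$$
So the eigenvalues of $M$ on the orthogonal complement of $X^G$ lie
in $[0,1-1/K]$. Now sum the geometric series.
\end{proof}

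The origin and the metric in the next proof are chosen as in the
standard realization of a crystal lattice, due to Kotani and Sunada
\cite{KS}.

\begin{prop}
\label{dense}
Suppose $\Gamma$ is a crystallographic group of dimension $n$, acting
on $V$, and $S$ is a generating set of $\Gamma$. Then there are a
point $o\in V$, a $\Gamma$-invariant Euclidean metric on $V$, and a
number $R\ge1$, bounded by an absolute power of $2n$, with the
following property. For every $y\in V$ there is a $\gamma\in\Gamma$
of word length at most $4R^2|y-o|$ such that $|y-\gamma o|\le2R^3$.
\end{prop}

\begin{proof}
The subset of $S$ constructed in Lemma \ref{few} generates a
crystallographic group with the same point group $G$, and we may
replace $\Gamma$ by this group. So we may assume that $S=S^{-1}$ and
$k=|S|\le10n^2$. Let $s$ be a random element of $\Gamma$ which with
probability $1/2$ is $1$, and otherwise is uniformly distributed on
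$S$. Write $b(\gamma)=\gamma\cdot0$, so that
\begin{equation}
\label{cocycle}
b(\gamma\gamma')=b(\gamma)+\bar\gamma\,b(\gamma').
\end{equation}

We first choose the origin. Write $V=V^G\oplus V'$ with $V'$
invariant under $G$. By (\ref{cocycle}), the $V^G$-component of $b$
is a homomorphism. Since $s$ and $s^{-1}$ have the same distribution,
it follows that $\E\,b(s)\in V'$. The operator $1-\E[\bar s]$ is
invertible on $V'$, as in the proof of Lemma \ref{mix}. Hence the
affine map $x\mapsto\E[sx]$ has a fixed point $o$. Taking $o$ as the
origin, we have
\begin{equation}
\label{harmonic}
\E\,b(s)=0.
\end{equation}

Next we choose the metric. For a linear form $\xi$ on $V$, let
$$|\xi|^2=\frac1{|G|}\sum_{g\in G}\E\,\xi(g\,b(s))^2.$$
By (\ref{cocycle}), the span of the vectors $g\,b(s)$ contains the
orbit $\Gamma\cdot0$, so it is all of $V$. Thus we have defined a
$G$-invariant Euclidean norm on the dual of $V$. Give $V$ the dual
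norm, and identify $V$ with its dual. The positive semidefinite
operator
$$Q=\E\bigl[b(s)\,b(s)^{\mathsf T}\bigr]\in\End(V)$$
then has the identity $I$ as the average of its $G$-conjugates. In
particular $\tr\,Q=n$. So $Q$ has Hilbert--Schmidt norm at most $n$,
and $|b(s)|^2\le2kn$ for every $s\in S$.

Let $X=\End(V)\otimes\C$. This $G$-module is defined over $\Q$ and
has dimension $n^2$, so $c(G,X)\le(2n^2)^{C_2}$ by Theorem \ref{gap}.
Let
$$T=1+\lceil4kn\,c(G,X)^2\rceil,\qquad R=T\sqrt{2kn}.$$
Then $T\le R$, and $R$ is bounded by an absolute power of $2n$. Let
$w=s_1\cdots s_T$ be a product of independent copies of $s$. By
(\ref{cocycle}),
$$b(w)=\sum_{t=1}^T\bar s_1\cdots\bar s_{t-1}\,b(s_t),$$
so $|b(w)|\le R$. By (\ref{harmonic}), the $t$-th term has mean zero
given $s_1,\ldots,s_{t-1}$. Therefore $\E\,b(w)=0$ and
$$\E\bigl[b(w)\,b(w)^{\mathsf T}\bigr]=\sum_{t=0}^{T-1}M^tQ,$$
where $M=\E[\bar s]$ acts on $X$. Since $\Pi Q=I$, Lemma \ref{mix}
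shows that the right side differs from $TI$ by an operator of
Hilbert--Schmidt norm at most $T-1$.

Suppose $\xi\in V$ is a unit vector, and let
$Z=\langle\xi,b(w)\rangle$. We have shown that $\E Z=0$, $\E Z^2\ge1$,
and $|Z|\le R$. Hence $\E|Z|\ge1/R$, and the positive part of $Z$ has
mean at least $1/(2R)$. So for every unit vector $\xi$ there is a
word $w$ of length at most $T$ such that
\begin{equation}
\label{steer}
\langle\xi,b(w)\rangle\ge\frac1{2R}\quad\text{ and }\quad|b(w)|\le R.
\end{equation}

Now fix $y\in V$. Suppose $\gamma\in\Gamma$ and
$D=|y-b(\gamma)|>2R^3$. Apply (\ref{steer}) with
$\xi=\bar\gamma^{-1}(y-b(\gamma))/D$. By (\ref{cocycle}),
$$|y-b(\gamma w)|^2\le D^2-\frac DR+R^2\le D^2-\frac D{2R}
\le\Bigl(D-\frac1{4R}\Bigr)^2.$$
Start from $\gamma=1$, and repeat this step as long as $D>2R^3$. The
process stops after at most $4R|y|$ steps, each of which adds at most
$T\le R$ to the word length.
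\end{proof}

\begin{rem}
\label{quotient}
Suppose $\Gamma$ is a finitely generated group, and $N$ is a normal
subgroup of finite index whose abelianization has rank $n\ge1$. Then
$\Gamma$ maps onto a crystallographic group of dimension $n$. Indeed,
dividing by the kernel of $N\to\Z^n$ gives an extension of
$F=\Gamma/N$ by $\Z^n$. Since $H^2(F,\R^n)=0$, this extension embeds
in $\R^n\rtimes F$. It therefore acts affinely on $\R^n$, with the
subgroup $\Z^n$ acting by translations.
\end{rem}

\begin{thm}
\label{growth}
There is an absolute constant $C_3$ with the following property.
Suppose $\Gamma$ is a group with a finite generating set $S$, and
some normal subgroup of finite index in $\Gamma$ has abelianization
of rank $n\ge1$. Then for every real number $L>0$,
$$|B(L)|\ge\Bigl(\frac L{(2n)^{C_3}}\Bigr)^n.$$
In particular, this holds if $\Gamma$ is virtually abelian of rank
$n$.
\end{thm}

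\begin{proof}
By Remark \ref{quotient} we may assume that $\Gamma$ is
crystallographic of dimension $n$. By Proposition \ref{dense}, the
balls of radius $2R^3$ about the points $\gamma o$, for
$\gamma\in B(L)$, cover the ball of radius $L/(4R^2)$ about $o$.
Comparing volumes gives $|B(L)|\ge(L/(8R^5))^n$.
\end{proof}

\begin{ex}
For $\Z^n$ with its standard generators, $|B(L)|/L^n$ tends to
$2^n/n!$ as $L\to\infty$. So the exponent $C_3$ cannot be less than
$1$. Let $\varepsilon_n$ be the largest number such that
$|B(L)|\ge\varepsilon_nL^n$ for all virtually abelian groups of rank
$n$, all finite generating sets, and all $L$. Then
$$(2n)^{-C_3n}\le\varepsilon_n\le2^n/n!.$$
\end{ex}

\section{Short translations and the Margulis lemma}
\label{translations}

Minkowski's bound for the point group is the $n$-th power of a
polynomial in $n$. By Theorem \ref{growth}, it is already exceeded by
a ball of polynomial radius. Let $C_4=C_3+4$.

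\begin{thm}
\label{short}
Suppose $\Gamma$ is a crystallographic group of dimension $n$, and
$S$ is a finite generating set of $\Gamma$.
\begin{enumerate}
\item[(i)] There is a non-trivial translation in $\Gamma$ of word
length at most $(2n)^{C_4}$.
\item[(ii)] If the point group is irreducible on $\Lambda\otimes\Q$,
then the translations of word length at most $2(2n)^{C_4}$ generate a
subgroup of finite index in $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L=2(2n)^{C_3+2}$. By Theorem \ref{growth},
$|B(L)|>(2n)^{2n}\ge(2n)!$. By Lemma \ref{mink}i, two distinct
elements $\gamma$ and $\gamma'$ of $B(L)$ have the same linear part.
Then $\tau=\gamma^{-1}\gamma'$ is a non-trivial translation of length
at most $2L\le(2n)^{C_4}$.

For (ii), let $V_j\subseteq\Lambda\otimes\Q$ be the span of the
conjugates of $\tau$ by elements of $B(j)$. If $V_j=V_{j+1}$, then
$V_j$ is invariant under the point group. So
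$V_{n-1}=\Lambda\otimes\Q$. The conjugates that span $V_{n-1}$ have
length less than $(2n)^{C_4}+2n$.
\end{proof}

\begin{cor}
\label{poly}
Suppose $\Gamma$ is a virtually polycyclic group of Hirsch length
$h\ge1$. Then for every finite generating set, $\Gamma$ has an
element of infinite order of word length at most $(2h)^{C_4}$.
\end{cor}

\begin{proof}
There is a normal poly-$\Z$ subgroup of finite index in $\Gamma$, and
the rank $n$ of its abelianization satisfies $1\le n\le h$. Apply
Theorem \ref{short}i to the quotient given by Remark \ref{quotient}.
\end{proof}

\begin{thm}
\label{margulis}
Suppose $\Gamma$ is a discrete group of isometries of $\R^n$, suppose
$x\in\R^n$, and suppose $|\gamma x-x|\ge1$ for every
$\gamma\in\Gamma$ of infinite order. Then the set
$$S=\{\gamma\in\Gamma\mid|\gamma x-x|<(2n)^{-C_4}\}$$
generates a finite group.
\end{thm}

\begin{proof}
The set $S$ is finite, since $\Gamma$ is discrete. By Bieberbach's
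structure theorem for discrete groups of Euclidean isometries (see
\S5.4 of \cite{Ratcliffe}), the group $\langle S\rangle$ is virtually
abelian of rank at most $n$. If it were infinite, then by Corollary
\ref{poly} some word in $S$ of length at most $(2n)^{C_4}$ would have
infinite order. But every such word moves $x$ by less than $1$.
\end{proof}

An affine Weyl group shows that powers of $n$ are needed in Theorems
\ref{short} and \ref{margulis}.

\begin{ex}
Let $\Gamma$ be the semidirect product of $\Z^n$ with the group of
signed permutation matrices. It is generated by the $n+1$ reflections
in the walls of the simplex
$$0\le x_1\le x_2\le\cdots\le x_n\le1/2.$$
Any $n$ of these reflections fix a vertex, and so generate a finite
group. Thus every element of infinite order has word length at least
$n+1$.

Each generator moves the point with coordinates $x_i=i/(2n+2)$ by at
most $1/(n+1)$. On the other hand, if $y\mapsto gy+\lambda$ has
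infinite order, then $\lambda$ has non-zero projection to the fixed
space of $g$. This space is spanned by vectors with entries in
$\{0,\pm1\}$, so the projection has length at least $1/\sqrt n$, and
every point is moved by at least this much. Rescaling by $\sqrt n$,
we see that $(2n)^{-C_4}$ cannot be replaced by $n^{-1/2}$ in Theorem
\ref{margulis}.
\end{ex}

\begin{rem}
We have not determined the best values of $C_2$, $C_3$, and $C_4$;
the proofs give much larger exponents than the examples require. The
argument uses the finiteness of the point group, and gives no bound
for the Margulis constant of hyperbolic space.
\end{rem}

\end{document}
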